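# Stability of statistical limit laws for nonlinear expanding maps under random round-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** A computer iterates a chaotic map on a finite grid, and the statistics of rounded orbits can differ completely from those of the map. We prove that an arbitrarily small fixed amount of randomness in the last digit repairs this for every orientation-preserving real-analytic expanding circle map that is not analytically conjugate to a linear one. On a grid of $N$ points, time averages over $n\gg\log N$ steps converge to the correct values from every initial point, and all stationary measures converge to the absolutely continuous invariant measure. Deviations near the mean obey the large deviation upper bound with the rate function of the true map. No genericity is assumed, and $N$ tends to infinity through all integers. The same results hold for Ulam's method with a fixed number of test points per cell. These perturbations lie outside the Keller–Liverani theory. The proof uses instead an entropy inequality of slicing type between the grid and the cylinder sets of the map.

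## 1. Introduction

The statistics of an expanding map are governed by its transfer operator. Let $T$ be a real-analytic map of $\mathbb T=\mathbb R/\mathbb Z$ of degree $d$, with $1<\gamma\le T'\le\Gamma$. Its transfer operator $\mathcal L$ has a spectral gap on Hölder functions, and $T$ has a unique absolutely continuous invariant probability measure (ACIM) $\mu$. For continuous $g$ put
$$\Lambda(g)=\lim_{n\to\infty}\frac1n\log\int\exp\Big(\sum_{t<n}g(T^tx)\Big)\,dx .$$
This is the topological pressure of $g-\log T'$. For Hölder $g$, $e^{\Lambda(g)}$ is the leading eigenvalue of the twisted operator $\mathcal L(e^g\,\cdot)$. If also $\int g\,d\mu=0$ and the asymptotic variance $\sigma_g^2$ is positive, then large deviations of the Birkhoff averages have rate function $r_g(s)=\sup_z(sz-\Lambda(zg))$; see [5, 12].

One would like to know whether these laws survive discretisation. Keller and Liverani [17] proved stability of isolated spectral data under perturbations that are small from a strong norm to a weak one. Crimmins and Froyland [6] extended this to twisted operators and deduced stability of the variance and rate function. Their theory covers Ulam's method, in which each cell is replaced by a uniform distribution and transported exactly.

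A simulation does something else: it moves points and rounds them. Lanford [19] asked when rounded orbits of an expanding map reflect $\mu$. Shadowing does not answer this, since the shadowing orbit need not be typical. Nor does the perturbation theory above, since rounding roughens densities at the grid scale by an amount that does not decrease as the grid is refined.

In this work we treat rounding with a bounded amount of randomness. Let $\mathbb T_N=N^{-1}\mathbb Z/\mathbb Z$ and $\mathrm{rd}_N(y)=\lfloor Ny+\frac12\rfloor/N$. Let $(\alpha_t,\beta_t)$ be independent copies of a bounded random vector $(\alpha,\beta)\in\mathbb R^2$ whose law does not depend on $N$. The *rounded chain* on $\mathbb T_N$ is
$$X_{t+1}=\mathrm{rd}_N\big(T(X_t+\alpha_t/N)+\beta_t/N\big).\tag{1.1}$$
Our only assumption on its transition matrix $P_N$ is that no step is nearly deterministic:

**(R)** There is $p_0>0$ such that $P_N(x,y)\le1-p_0$ for all large $N$ and all $x,y$.

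We call $T$ *nonlinear* if it is not analytically conjugate to $x\mapsto dx$, or equivalently if $\log T'$ is not analytically cohomologous to a constant. For example, $2x+a\sin2\pi x$ is nonlinear whenever $0<|a|<1/(2\pi)$. Our first result concerns the twisted matrices.

**Theorem A.** *Let $T$ be nonlinear and assume (R). There is $\theta>0$ such that for every continuous $g$ with $\max g-\min g\le\theta$,*
$$\limsup_{N\to\infty,\ n/\log N\to\infty}\ \max_{x\in\mathbb T_N}\ \frac1n\log\mathbb E_x\exp\Big(\sum_{t<n}g(X_t)\Big)\le\Lambda(g).$$
*In particular, the spectral radius $\rho_N(g)$ of the matrix $e^{g(x)}P_N(x,y)$ satisfies $\limsup_N\log\rho_N(g)\le\Lambda(g)$.*

Three schemes satisfying (R) are the following.

- **RB:** *Random last bit. Round $T(X_t)$ to the nearest grid point and, with a fixed probability $p\in(0,1)$, add $1/N$.* Here $p$ may be as small as one likes.
- **SU:** *Sampled Ulam method. The Ulam matrix is estimated from a fixed finite pattern of test points in each cell, so $\alpha$ is uniform on a finite subset of $[-\frac12,\frac12]$ and $\beta=0$.* Condition (R) holds if two test points are at least $1/\gamma$ apart, so two points suffice.
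- **DR:** *Dithered rounding. Here $\alpha=0$ and $\beta$ has any bounded law whose support has diameter greater than $1$.*

In general these are not perturbations of Keller–Liverani type. For instance, one step of (RB) sends the uniform density to a step function with values in a finite set independent of $N$. Such functions cannot converge in $L^1$ to $\mathcal L1$ unless $\mathcal L1$ is constant. Nevertheless we obtain the following stability result.

**Theorem B.** *Let $T$ be nonlinear and assume (R).*

1. *Stability of the law of large numbers: for every continuous $g$ and $\delta>0$ there is $c>0$ such that, when $N$ and $n/\log N$ are large enough,*
$$\max_x\mathbb P_x\Big(\Big|\frac1n\sum_{t<n}g(X_t)-\int g\,d\mu\Big|>\delta\Big)\le e^{-cn}.$$
2. *Stability of the ACIM: if $\pi_N$ is any stationary measure of $P_N$, then $\pi_N\to\mu$ weakly.*
3. *Stability of the large deviation upper bound: if $g$ is Hölder, $\int g\,d\mu=0$ and $\sigma_g^2>0$, then for all sufficiently small $s>0$,*
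$$\limsup_{N\to\infty,\ n/\log N\to\infty}\ \frac1n\log\max_x\mathbb P_x\Big(\frac1n\sum_{t<n}g(X_t)>s\Big)\le-r_g(s).$$

Section 4 shows that (R), nonlinearity, the time scale and the smallness of $g$ cannot simply be dropped. We do not prove a matching large deviation lower bound, convergence of the variance, or a rate of convergence in $N$. Purely deterministic rounding is not covered.

There is a long history of work on this problem. Li [20] proved convergence of the exact Ulam scheme, which is (1.1) with $\alpha$ uniform on $[-\frac12,\frac12]$ and $\beta=0$. Hunt [15] studied its Monte Carlo implementation. Góra and Boyarsky [9] obtained $\mu$ from deterministic rounding, assuming cycles of length proportional to $N$. Guihéneuf and Monge [11] describe a fixed number of rounded iterates of a generic map and study longer times numerically; see also [1] for recent experiments. Blank [4] exhibits localisation caused by round-off, and cases where added noise removes it.

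The closest results are those of Kifer [18], who discretises random perturbations of hyperbolic systems, and Domokos and Szász [7], who design a perturbation of size $1/N$ that reproduces Ulam's scheme for a polygonal approximation of the map. In our setting the noise may have two values, need not be adapted to $T$, and need not fill the image of a cell. To our knowledge even Theorem B(2) is new for (RB) and (SU).

The method borrows several ideas from fractal geometry and measure rigidity. Magnifying a measure to prove equidistribution is the approach of Hochman and Shmerkin [14]. Our main inequality has the form of Furstenberg's slicing bound, proved by Shmerkin [23] and Wu [24]. Comparing two nearby projections is an idea used by Wu [25], and is related to the drift argument of Benoist and Quint [3]. Alternating between fibres of two projections appears in Katz and Tao [16], and approximate independence of past and future in [2]. Lemma 2.2 is a version, for almost independent summands, of the entropy growth theorems in [13, 21].

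The paper is organised as follows. Section 2 proves an entropy inequality for an abstract stationary model of the dynamics at the grid scale (Theorem 2.6). Section 3 constructs such models from the rounded chain and proves Theorems A and B. Section 4 discusses the hypotheses, and Appendix A proves Lemma 2.2.

## 2. An entropy inequality at the grid scale

Throughout, $C$ and $c$ are positive constants that may change from line to line. We write $y_{[s,t)}=(y_s,\dots,y_{t-1})$, and $[y]_a=2^{-a}\lfloor2^ay\rfloor$ for real $y$. All probability spaces are standard.

### 2.1. Information and the entropy of sums

We use conditional entropy $H$, conditional mutual information $I$, their chain rules, and their continuity along increasing $\sigma$-algebras [10]. For a discrete variable $\zeta$, let $\iota(\zeta|\mathcal A)$ be $-\log\mathbb P(\zeta=\cdot\,|\mathcal A)$ evaluated at $\zeta$. Its mean is $H(\zeta|\mathcal A)$, and
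$$\iota(\zeta,\zeta'|\mathcal A)=\iota(\zeta|\mathcal A)+\iota(\zeta'|\zeta,\mathcal A).$$
A real variable whose fractional part is $\mathcal A$-measurable is treated as discrete, through its integer part.

**Lemma 2.1.** *If $Q$ is an $\mathcal A$-measurable sub-probability vector, then*
$$\mathbb E\big(\iota(\zeta|\mathcal A)+\log Q(\zeta)\big)^+\le1.\tag{2.1}$$
*For any two $\sigma$-algebras,*
$$\mathbb E\big(\iota(\zeta|\mathcal A)-\iota(\zeta|\mathcal A')\big)^+\le I(\zeta;\mathcal A'|\mathcal A)+2.\tag{2.2}$$

*Proof.* The exponential of $\iota(\zeta|\mathcal A)+\log Q(\zeta)$ has mean at most $1$, which gives (2.1). Put $\iota''=\iota(\zeta|\mathcal A\vee\mathcal A')$. By (2.1), both $(\iota''-\iota(\zeta|\mathcal A))^+$ and $(\iota''-\iota(\zeta|\mathcal A'))^+$ have mean at most $1$. Since $\iota(\zeta|\mathcal A)-\iota''$ has mean $I(\zeta;\mathcal A'|\mathcal A)$, (2.2) follows. ∎

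**Lemma 2.2.** *For every $\delta>0$ and $r\in\mathbb N$ there is an even $k$ with the following property. Let $j\to\infty$ along a sequence. For each $j$ let $Z^1,\dots,Z^k\in[0,1]$ be random variables and $\mathcal D$ a $\sigma$-algebra. Suppose that*

(a) $\sum_iH([Z^i]_j|\mathcal D)-H([Z^1]_j,\dots,[Z^k]_j|\mathcal D)=o(j)$;

(b) $\frac1j\sum_{0\le a<j}\mathbb P\big(\iota([Z^i]_{a+r}\,|\,[Z^i]_a,\mathcal D)<2\big)\le\delta+o(1)$ *for each $i$.*

*Then $S=Z^1-Z^2+\dots-Z^k$ satisfies $H([S]_j|\mathcal D)\ge(1-9\delta)j\log2-o(j)$.*

### 2.2. Nonlinearity

Translate the coordinate so that a lift $F$ of $T$ fixes $0$. The grid becomes a translate of $\mathbb T_N$, which makes no difference below. For $0\le i<d$ put $f_i(y)=F^{-1}(y+i)$. For a word $v=i_1\dots i_m$ put $f_v=f_{i_1}\circ\dots\circ f_{i_m}$ and $J_v=f_v[0,1]$. For a left-infinite word $\omega=\dots i_2i_1$ define the analytic function
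$$A_\omega(y)=\sum_{m\ge1}\big(\log T'(f_{i_m\dots i_1}y)-\log T'(f_{i_m\dots i_1}0)\big).$$

**Proposition 2.3** (Gao–Shen [8, Theorem 1.1], applied to $\log T'$). *If $T$ is nonlinear, then $A_\omega\not\equiv A_{\omega'}$ whenever $\omega\ne\omega'$.*

From now on $T$ is nonlinear.

**Lemma 2.4.** *There are $C,r_1$ with the following property. If $\omega,\omega'$ differ within their last $m$ letters, then for all $a\in\mathbb R$ and $s>0$ the set $\{y\in[0,1]:|A_\omega(y)-A_{\omega'}(y)-a|\le s\}$ is covered by $C$ intervals of length $C\Gamma^ms^{1/r_1}$.*

*Proof.* The differences $A_\omega-A_{\omega'}$ with distinct last letters form a compact family in every $C^l[0,1]$. They are analytic, and nonconstant by Proposition 2.3. By compactness there are $r_1,c$ such that each of them has, at each point, a derivative of order between $1$ and $r_1$ of modulus at least $c$.

Divide $[0,1]$ into boundedly many intervals, on each of which one such derivative has modulus at least $c/2$. On such an interval, the usual sublevel estimate shows that the set in question has at most $r_1$ components, of length at most $Cs^{1/r_1}$. This proves the case $m=1$. The general case follows from $A_{\omega v}-A_{\omega'v}=(A_\omega-A_{\omega'})\circ f_v+\text{const}$. ∎

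### 2.3. Blow-ups

The next definition describes a grid orbit and the true orbit shadowing it, magnified by the factor $N$. In that picture $x_t$ is the macroscopic position and $U_t$ is the displacement between the two orbits. The map $h_t$ parametrises a cylinder of about one grid spacing that contains the true point. The word $w_t$ lists the new symbols resolved in one step.

**Definition 2.5.** A *blow-up* consists of a constant $\tau>0$ and stationary sequences, indexed by $t\in\mathbb Z$ and defined on an ergodic system, of points $x_t\in\mathbb T$, reals $U_t$, possibly empty words $w_t$, and increasing $h_t\in C^1[0,1]$ with $h_t(0)=0$, such that:

- **(B1)** $x_{t+1}=Tx_t$, and $|U_t|$, $|w_t|$, $\|\log h_t'\|_\infty$ and $\mathrm{Lip}(\log h_t')$ are uniformly bounded;
- **(B2)** $h_{t+1}=T'(x_t)\big(h_t\circ f_{w_t}-h_t(f_{w_t}0)\big)$;
- **(B3)** $w_t$ is the shortest prefix $v$ of $w_tw_{t+1}\dots$ with $T'(x_t)|h_t(J_v)|\le\tau$.

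Write $\lambda_{t,s}=(T^{s-t})'(x_t)$ for $s\ge t$, $\lambda_{s,t}=1/\lambda_{t,s}$, and $\lambda_s=\lambda_{0,s}$. Put
$$b_t=h_t(1),\qquad\mathcal X=\sigma(x_s:s\in\mathbb Z),\qquad\mathcal P_t=\mathcal X\vee\sigma(h_t,\ w_s:s<t).$$
Iterating (B2) gives the first two of the following facts. The third holds because (B2) and (B3) read off successive words without looking ahead.

- **(C1)** The length $|J_{w_t\dots w_{s-1}}|$ is comparable to $1/\lambda_{t,s}$. As $s\to\infty$ these intervals shrink to a point $z_t$.
- **(C2)** $\log h_t'=-A_{\omega_t}+\text{const}$, where $\omega_t=\dots w_{t-2}w_{t-1}$. Thus $\omega_t$ and $b_t$ determine $h_t$, and $\mathcal P_{t+1}=\mathcal P_t\vee\sigma(w_t)$.
- **(C3)** Given $\mathcal P_t$, the possible concatenations $w_t\dots w_{s-1}$ form a prefix-free set and determine $w_{[t,s)}$. So confining $z_t$ to an interval of length $C/\lambda_{t,s}$ leaves boundedly many values of $w_{[t,s)}$.

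The *rounding errors* and *grid positions* are
$$\xi_t=T'(x_t)U_t-U_{t+1},\qquad\varphi_{t,s}=\lambda_{t,s}h_t(z_t)-U_s .$$
They satisfy
$$\varphi_{t,s+1}=T'(x_s)\varphi_{t,s}+\xi_s,\qquad\varphi_{t,s}=\varphi_{t+1,s}+\lambda_{t,s}h_t(f_{w_t}0).\tag{2.3}$$
Call a stationary filtration $\mathcal H_t\supseteq\mathcal P_t$ *admissible* if $\varphi_{t,t}$ and all $\varphi_{t,s}\bmod1$ are $\mathcal H_t$-measurable, and $\mathcal H_{t+1}=\mathcal H_t\vee\sigma(w_t,\xi_t)$. Then $\xi_t\bmod1$ is $\mathcal H_t$-measurable. Define
$$\chi=\mathbb E\log T'(x_0),\qquad H_{\rm sym}=H(w_0|\mathcal P_0),\qquad H_{\rm path}=H(w_0,\xi_0|\mathcal H_0).$$

**Theorem 2.6.** *Consider a blow-up with an admissible filtration. Suppose that for some $\kappa>0$,*
$$\mathbb P\big(\iota(w_{[0,m)}|\mathcal H_0)\ge\kappa m\big)\to1\quad\text{as }m\to\infty.\tag{ND}$$
*Let $q:\mathbb T\times\mathbb R\to(0,1]$ be continuous, with $\sum_{l\in\mathbb Z}q(x,\xi+l)\le1$ and $q(x,\xi)\ge ce^{-|\xi|}$. Then*
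$$H_{\rm path}\le H_{\rm sym}+\mathbb E[-\log q(x_0,\xi_0)]-\chi .$$

We first describe the strategy. Nonlinearity makes the length $b_0$ random, and almost independent of the future. We take two nearby values of this length and resample the future repeatedly, holding the grid fixed as seen with the first length and then with the second. This translates the grid relative to the cylinders by a sum of almost independent terms, which has nearly full entropy. The inequality follows by counting the translations compatible with a typical path.

#### 2.3.1. Proof of Theorem 2.6

**Step 1: Approximate independence of past and future.** Fix $\epsilon>0$. Adjoin independent variables $\eta_t$, independent of the blow-up, with density $(2\epsilon)^{-1}e^{-|y|/\epsilon}$, and put $V_t=U_t+\eta_t$. The extended system is ergodic. Add the entire sequence $\eta$ to each $\mathcal H_t$. This does not change the information functions of $w$ and $\xi$.

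**Lemma 2.7.** $I(\mathcal P_0;\,w_{[0,m)},V_{[0,m)}\,|\,\mathcal X)=o(m)$.

*Proof.* Put $\Xi_t=(w_t,V_t)$ and $\mathcal Q_t=\mathcal X\vee\sigma(\Xi_s:s<t)$. By (C2), $\mathcal P_0\subseteq\mathcal Q_0\vee\sigma(b_0)$, and $b_{t+1}/b_t$ is $\mathcal Q_{t+1}$-measurable.

Let $u$ be an independent variable, uniform on $[0,\delta]$, and put $a_t=\log b_t+u$. For $t\ge0$ we have $\mathcal Q_t\vee\sigma(a_t)=\mathcal Q_t\vee\sigma(a_0)$. By stationarity,
$$m\,I(a_0;\Xi_0|\mathcal Q_0)=I(a_0;\Xi_{[0,m)}|\mathcal Q_0)\le I(a_0;b_0)<\infty$$
for all $m$. Hence $a_0$ and $\Xi_{[0,m)}$ are conditionally independent given $\mathcal Q_0$. Letting $\delta\to0$ gives the same for $b_0$.

The quantity in the lemma is therefore at most
$$I(\mathcal Q_0;\Xi_{[0,m)}|\mathcal X)=\sum_{t<m}\big(I(\Xi_0;\mathcal Q_0)-I(\Xi_0;\mathcal X,\Xi_{[-t,0)})\big).$$
The summands tend to zero, because $I(\Xi_0;\mathcal Q_0)\le I(\Xi_0;w_0,U_0)<\infty$. ∎

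**Step 2: The length of the cylinder has positive entropy.** For the rest of the proof $n\to\infty$. Take $n'=C_1n$ and $L=C_2n$, with integers $C_1,C_2$ such that
$$n'>2n\log2/\log\gamma,\qquad\Gamma^{n'}\gamma^{-L}\le2^{-n}.$$
Write $b=b_0$ and $\mathcal F=\mathcal X\vee\sigma(w_{[-L,0)})$.

**Lemma 2.8.** *There is $c_1\in(0,1)$ such that $H([b]_n|\mathcal F)\ge c_1n$ for large $n$.*

*Proof.* By stationarity this entropy equals $H([b_L]_n|\mathcal X,w_{[0,L)})$. Suppose it is less than $c_1n$ along a subsequence. Let $(\bar h,\bar\omega)$ be a copy of $(h_0,\omega_0)$, drawn conditionally independently of the whole process given $(\mathcal X,w_{[0,L)},[b_L]_n)$. By Lemma 2.7, its mutual information with the whole process, given $\mathcal X$, is at most $c_1n+o(n)$.

Let $y=f_{w_0\dots w_{L-1}}(0)$. By (B1) and (B2),
$$b_L=\lambda_L|J_{w_0\dots w_{L-1}}|\,h_0'(y)\,(1+O(2^{-n})).$$
The same relation holds with $\bar h$, so
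$$|\log h_0'(y)-\log\bar h'(y)|\le C2^{-n}.\tag{2.4}$$
Put $m=\lfloor\delta n\rfloor$, with $\delta>0$ small. By (ND), (2.2) and Markov's inequality, both
$$\iota(w_{[-m,0)}|\mathcal P_{-m},\bar h,\bar\omega)\ge\kappa m/2,\qquad\iota(w_{[0,m)}|\mathcal P_0,\bar h,\bar\omega)\ge\kappa m/2\tag{2.5}$$
hold with probability at least $1-4c_1/(\kappa\delta)-o(1)$.

By (C3), given $\mathcal P_{-m}$ and $\bar\omega$, at most $Cm$ values of $w_{[-m,0)}$ concatenate to a suffix of $\bar\omega$. So, outside an event of probability $o(1)$, the first inequality in (2.5) forces $\omega_0$ and $\bar\omega$ to differ within their last $Cm$ letters.

When they do, (2.4), (C2) and Lemma 2.4 place $y$ in one of $C$ intervals determined by $(\mathcal P_0,\bar h,\bar\omega)$. These have length $C\Gamma^{Cm}2^{-n/r_1}\le\Gamma^{-m}$ if $\delta$ is small. By (C3), boundedly many values of $w_{[0,m)}$ remain. This is compatible with the second inequality in (2.5) only on an event of probability $o(1)$.

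Thus (2.5) has probability $o(1)$, a contradiction if $c_1<\kappa\delta/4$. ∎

**Step 3: Two nearby lengths.** Let $v=w_{-L}\dots w_{-1}$ and put
$$\hat h=\frac{f_v-f_v(0)}{|J_v|},\qquad Z=\hat h(f_{w_0\dots w_{L-1}}0)\in[0,1].$$
By (B1) and (B2), $h_0'=b\hat h'(1+O(\gamma^{-L}))$. Hence $|bZ-h_0(z_0)|\le C\gamma^{-L}$. We absorb this error into the noise by setting
$$\tilde V_s=V_s+\lambda_s(bZ-h_0(z_0)),\qquad B=(w_{[0,L)},\tilde V_{[0,n')}).$$
Then $Z$ is determined by $\mathcal F$ and $B$, and
$$\lambda_sbZ-\tilde V_s=\varphi_{0,s}-\eta_s.\tag{2.6}$$

Given the blow-up, the densities of $\tilde V_{[0,n')}$ and $V_{[0,n')}$ have ratio in $[\frac12,2]$ for large $n$, since the shifts sum to $o(1)$. Such a change of measure alters each information density by $O(1)$. It therefore increases a conditional mutual information $I$ to at most $2I+O(1)$. Lemma 2.7 now gives
$$I(b;B|\mathcal F)=o(n).\tag{2.7}$$

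By Lemma 2.8, $H([b]_n|\mathcal F,B)\ge c_1n-o(n)$. With $r_0=\lceil6/c_1\rceil$, the chain rule yields a level $j\in[c_1n/2,n]$ such that
$$H([b]_{j+r_0}\,|\,[b]_j,\mathcal F,B)\ge2.\tag{2.8}$$
Let $b'$ be a copy of $b$, drawn conditionally independently of the whole process given $(\mathcal F,B,[b]_j)$. The joint law of $(\mathcal F,B,b,b')$ is symmetric in $b$ and $b'$. Put
$$\Delta=b'-b,\qquad E=\{|\Delta|\ge2^{-j-r_0}\}.$$
Always $|\Delta|\le2^{-j}$. Also $\mathbb P(E)\ge c_2>0$, with $c_2$ depending only on $r_0$. Indeed, if $\mathbb P(E)$ were close to $0$, the conditional laws in (2.8) would mostly be concentrated on two adjacent cells, and their mean entropy would be at most about $\log2$.

Let $\zeta$ and $\mathcal A\supseteq\mathcal F\vee\sigma(b)$ be defined before $b'$ was adjoined. Then
$$I(\zeta;b'|\mathcal A)\le I(B;b'|\mathcal F,[b]_j)\le I(B;b|\mathcal F)=o(n).\tag{2.9}$$

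**Step 4: Alternate resampling.** For real $a$ let
$$\Psi(a,B)=(\lambda_saZ-\tilde V_s\bmod1)_{0\le s<n'},$$
and put $\mathcal C=\mathcal F\vee\sigma(b,b')$ and $\mathcal D=\mathcal C\vee\sigma(\Psi(b,B))$.

Fix an even $k$. Starting from $B^0=B$, define $B^1,\dots,B^{k+1}$ as follows. Let $\mathcal A_i=\mathcal C\vee\sigma(B^0,\dots,B^{i-1})$. Given $\mathcal A_i$, draw $B^i$ from the conditional law of $B$ given $\mathcal C$ and $\Psi(a,B)=\Psi(a,B^{i-1})$, where $a=b$ for odd $i$ and $a=b'$ for even $i$.

Each $(\mathcal C,B^i)$ has the law of $(\mathcal C,B)$. By the symmetry of $b$ and $b'$, information functions of $B^i$ given $\mathcal A_i$ are distributed like those of $B$ given $\mathcal D$. A superscript $i$ marks a quantity computed from $B^i$. Since $\Psi(b',B)_s-\Psi(b,B)_s=\lambda_s\Delta Z$, induction gives
$$\Psi(b,B^i)_s=\Psi(b,B)_s+\lambda_s\Delta S_i\pmod 1,\qquad S_i=Z^1-Z^2+\dots-Z^{2\lfloor i/2\rfloor}.\tag{2.10}$$

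Put $\ell=\lfloor j\log2/\chi\rfloor$ and $W=w_{[0,\ell)}$. Then $2\ell<n'$. By the ergodic theorem, $\log\lambda_\ell=j\log2+o(n)$ and $\log\lambda_{2\ell}=2j\log2+o(n)$ in $L^1$.

**Lemma 2.9.** $I(W^i;\mathcal A_i|\mathcal D)=o(n)$ *for $1\le i\le k+1$.*

*Proof.* Let $\psi_{t,s}=\varphi_{t,s}-\eta_s\bmod1$, let $\mathcal G_t=\mathcal P_t\vee\sigma(\psi_{t,s}:s\in\mathbb Z)$, and let $D=H(w_0|\mathcal G_0)$. By (2.3), $\mathcal G_{t+1}=\mathcal G_t\vee\sigma(w_t)$. By (2.6),
$$\mathcal D\subseteq\mathcal G_0\vee\sigma(b')\subseteq\mathcal H_0\vee\sigma(b').\tag{2.11}$$
Thus (2.9) gives
$$H(W^i|\mathcal A_i)=H(W|\mathcal D)\ge H(W|\mathcal G_0)-o(n)=\ell D-o(n).$$

It remains to bound $H(W^i|\mathcal D)$ from above. Fix $\delta>0$. For $M\in\mathbb N$ consider the local data
$$u_t=\big(h_t,\ w_{[t-M,t)},\ (x_s,\psi_{t,s})_{|s-t|\le M}\big),$$
which range over a compact metric space. By martingale convergence and approximation by continuous functions, there are $M$ and a continuous, strictly positive probability vector $Q(\cdot|u)$ with $\mathbb E[-\log Q(w_0|u_0)]\le D+\delta$.

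For $M\le t\le(1-\delta)\ell$, one can compute $u_t$ up to $o(1)$ from $\mathcal C$, $w_{[0,t)}$ and $\Psi(b,B)$: use (B2) and (2.3) with $b\hat h$ in place of $h_0$. Now change each $\Psi(b,B)_s$ by at most $k2^{-j}\lambda_s$. Only indices $s\le(1-\delta)\ell+M$ are used, so the error is still $o(1)$ in probability, uniformly in $t$.

By (2.10), $\mathcal D$ determines $\Psi(b,B^i)$ to this accuracy. Use $Q$ to predict the successive words of $W^i$, and bound the entropy of each remaining word by $C$. This gives $H(W^i|\mathcal D)\le\ell(D+C\delta)+o(n)$. As $\delta$ is arbitrary, the lemma follows. ∎

**Step 5: The accumulated translation has nearly full entropy.** Write $S=S_k$, and use a star for the superscript $k+1$.

**Lemma 2.10.** *For every $\delta>0$ one can choose $k$ so that*
$$\mathbb E\big[\mathbf 1_E\,\iota([S]_j|\mathcal D,W^*)\big]\ge(1-\delta)\,\mathbb P(E)\,\ell\chi-o(n).$$

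*Proof.* We check the hypotheses of Lemma 2.2. Given $\mathcal F$, the block $W$ determines $Z$ to within $C/\lambda_\ell$. So $H([Z^i]_j|W^i,\mathcal D)=o(n)$, and Lemma 2.9 gives (a).

For (b), take a large integer $m$ and then $r$ with $2^r\ge\Gamma^{m+1}$. For $0\le a<j$, let $t=t(a)$ be the least $t\ge0$ with $\lambda_t\ge2^a$. This time is $\mathcal X$-measurable. Given $\mathcal H_t$, the variable $[Z]_a$ takes at most $C$ values. Given also $[Z]_{a+r}$, so does $w_{[t,t+m)}$, by (C3). Consider in order
$$\iota(w_{[t,t+m)}|\mathcal H_t),\quad\iota([Z]_{a+r}|\mathcal H_t),\quad\iota([Z]_{a+r}|[Z]_a,\mathcal H_0),\quad\iota([Z]_{a+r}|[Z]_a,\mathcal D).$$
By the chain rule, (2.2) and (2.11), the positive parts of the successive decreases have total mean at most $C+e_a$, where
$$e_a=I([Z]_{a+r};b'\,|\,[Z]_a,\mathcal H_0).$$
The constant $C$ does not depend on $m$ or $r$, and $\sum_ae_a=o(n)$ by the chain rule and (2.9).

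The last of the four functions is distributed like $\iota([Z^i]_{a+r}|[Z^i]_a,\mathcal A_i)$. By (2.2), replacing $\mathcal A_i$ with the smaller algebra $\mathcal D$ costs at most $2$ more. Hence the probability in (b) is at most
$$\mathbb P\big(\iota(w_{[t,t+m)}|\mathcal H_t)<\kappa m\big)+\frac{C+e_a}{\kappa m-2}.$$
We have $t(a)\le Cj$, and each time arises from at most $C$ values of $a$. By stationarity, the average over $a$ is at most
$$C\,\mathbb P\big(\iota(w_{[0,m)}|\mathcal H_0)<\kappa m\big)+\frac C{\kappa m-2}+o(1).$$
By (ND) this is as small as we wish for large $m$, independently of $k$.

Since $E\in\mathcal D$ and $\mathbb P(E)\ge c_2$, conditioning on $E$ multiplies the bounds in (a) and (b) by at most $1/c_2$. Lemma 2.2, applied under $\mathbb P(\cdot|E)$, proves the claim without $W^*$. Conditioning on $W^*$ as well costs at most $I(W^*;\mathcal A_{k+1}|\mathcal D)=o(n)$. ∎

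**Step 6: Combining the previous steps.** Write $A\preceq A'$ if $\mathbb E(A-A')^+=o(n)$. Define
$$R_s=\lambda_s(bZ^*-\Delta S)-\tilde V_s^*,\qquad\zeta=(w^*_{[\ell,2\ell)},R_\ell,\dots,R_{2\ell}).$$
By (2.10), $R_s\bmod1$ is $\mathcal D$-measurable, so $\zeta$ is discrete given $\mathcal D$. With $\mathcal D^*=\mathcal D\vee\sigma(W^*)$, the chain rule gives
$$\iota([S]_j|\mathcal D^*)+\iota(\zeta|[S]_j,\mathcal D^*)=\iota(\zeta|\mathcal D^*)+\iota([S]_j|\zeta,\mathcal D^*).\tag{2.12}$$
Lemma 2.10 handles the first term. We estimate the other three.

*The second term.* By (2.2), $\iota(\zeta|[S]_j,\mathcal D^*)\succeq\iota(\zeta|\mathcal A_{k+1},W^*)$. The variable $S$ is $\mathcal A_{k+1}$-measurable and $k+1$ is odd. By (2.6), the right side is therefore distributed like
$$\iota\big(w_{[\ell,2\ell)},(\varphi_{0,s}-\eta_s)_{\ell\le s\le2\ell}\,\big|\,\mathcal D,W\big).$$
By (2.2), (2.9) and (2.11), this is $\succeq$ the same information given $\mathcal H_\ell$, which equals $\sum_{\ell\le t<2\ell}\iota(w_t,\xi_t|\mathcal H_t)$. The ergodic theorem gives
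$$\iota(\zeta|[S]_j,\mathcal D^*)\succeq\ell H_{\rm path}.$$

*The third term.* We reveal $\zeta$ in three parts. First, $R_\ell$ lies within $C+|\tilde V_\ell^*|+k2^{-j}\lambda_\ell$ of a $\mathcal D^*$-measurable number, so $H(R_\ell|\mathcal D^*)=o(n)$.

Second, given $\mathcal D^*$ and $R_\ell$, the product $\prod_{\ell\le s<2\ell}q(x_s,R_{s+1}-T'(x_s)R_s)$ is a sub-probability vector for $(R_{\ell+1},\dots,R_{2\ell})$. The increments
$$R_{s+1}-T'(x_s)R_s=T'(x_s)\tilde V_s^*-\tilde V_{s+1}^*$$
are distributed, jointly with $x$, like $\xi_s+T'(x_s)\eta_s-\eta_{s+1}$. By (2.1) and the ergodic theorem, this part contributes $\preceq\ell H_\epsilon$, where
$$H_\epsilon=\mathbb E\big[-\log q\big(x_0,\xi_0+T'(x_0)\eta_0-\eta_1\big)\big].$$

Third, by (2.1) the words contribute $\preceq\iota(w^*_{[\ell,2\ell)}|\mathcal X)$, which is distributed like $\iota(W|\mathcal X)$. By (2.2), Lemma 2.7 and the ergodic theorem, $\iota(W|\mathcal X)\preceq\iota(W|\mathcal P_0)\preceq\ell H_{\rm sym}$. Altogether,
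$$\iota(\zeta|\mathcal D^*)\preceq\ell(H_\epsilon+H_{\rm sym}).$$

*The fourth term.* Given $\mathcal D^*$ and $\zeta$, we know $Z^*$ to within $C/\lambda_{2\ell}$, and $bZ^*-\Delta S$ to within $|\tilde V^*_{2\ell}|/\lambda_{2\ell}$. On $E$ we thus know $S$ to within $C2^j(1+|\tilde V^*_{2\ell}|)/\lambda_{2\ell}$. The logarithm of this bound is $-j\log2+o(n)$ in $L^1$. So the fourth term has integral $o(n)$ over $E$.

Integrate (2.12) over $E$, divide by $\ell\,\mathbb P(E)\ge cn$, and let $n\to\infty$. We obtain
$$(1-\delta)\chi+H_{\rm path}\le H_\epsilon+H_{\rm sym}.$$
Let $\delta\to0$ and then $\epsilon\to0$. By dominated convergence $H_\epsilon\to\mathbb E[-\log q(x_0,\xi_0)]$, which proves Theorem 2.6. ∎

## 3. Stability of statistical limit laws

We now assume (R) and lift the chain (1.1) to $\mathbb R$, using $F$ in place of $T$. Its errors $\xi_t=N(X_{t+1}-FX_t)$ are bounded by a constant $C_0$.

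### 3.1. Spreading of the rounded chain

**Lemma 3.1.** *There is $\kappa_0>0$ such that the lifted chain satisfies $\mathbb P_x(X_m=y)\le Ce^{-\kappa_0m}$ for all large $N$ and all $x,y,m$.*

*Proof.* Label the lifted grid by the integers. One step is a random map $\Phi$ with $\Phi(i+l)\ge\Phi(i)+l$ for $l\ge0$. Let $u^+(i)$ be the largest $u$ with $\mathbb P(\Phi(i)\ge u)\ge p_0/2$, and let $u^-(i)$ be the smallest $u$ with $\mathbb P(\Phi(i)\le u)\ge p_0/2$.

By (R), $u^+(i)\ge u^-(i)+1$. Also $u^+(i+l)\ge u^+(i)+l$. So the $t$-th iterates of $u^+$ and $u^-$ from a common point differ by at least $t$. By monotonicity, the chain lies at or above the first with probability at least $(p_0/2)^t$, and likewise at or below the second.

Two paths with the same endpoint stay within $2C_0/(\gamma-1)$ grid steps of each other at all earlier times. Fix $t_0>2C_0/(\gamma-1)$. In each block of $t_0$ steps, the chain then has conditional probability at least $(p_0/2)^{t_0}$ of losing the possibility of reaching $y$ at time $m$. ∎

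### 3.2. Blow-ups of rounded orbits

Fix a continuous $g$, a sequence $N\to\infty$ with $n/\log N\to\infty$, and arbitrary initial points. Put $M_N=\mathbb E_x\exp\sum_{t<n}g(X_t)$. Let $\mathbb Q$ be the law on paths with density $M_N^{-1}\exp\sum_{t<n}g(X_t)$ relative to the chain. Then
$$\log M_N=\sum_{t<n}\mathbb E_{\mathbb Q}\big[g(X_t)+\log P_N(X_t,X_{t+1})\big]+H_{\mathbb Q}(X_1,\dots,X_n).\tag{3.1}$$

Each path is shadowed by the true orbit $Y_t=\lim_sF^{t-s}X_s$, and $U_t=N(Y_t-X_t)$ is bounded. Put $x_t=Y_t\bmod1$.

A *cylinder* of depth $m$ is an interval $F^{-m}[l,l+1)$ with $l\in\mathbb Z$. Choose $\tau$ uniformly in $[\frac12,1]$, independently of the path. Let $K_t$ be the largest cylinder containing $Y_t$ with $N|K_t|\le\tau$. Let $m_t$ be its depth and $G_t:[0,1]\to\overline{K_t}$ the corresponding inverse branch. Since $K_{t+1}\subseteq FK_t$, we can define $w_t$ and $h_t$ by
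$$G_{t+1}=F\circ G_t\circ f_{w_t},\qquad h_t=N(G_t-G_t(0)).$$
Finally, let $\Pi_t$ be the law of the entire error sequence of the *original* chain started at $X_t$. We write $\Pi_t(\xi_{[t,s)})$ for the probability it gives to the initial segment $\xi_{[t,s)}$.

By bounded distortion, $(\tau,x_t,U_t,w_t,h_t,\xi_t,\Pi_t)$ ranges over a fixed compact metric space. Shift the time origin to a uniformly chosen point of $[0,n)$, filling in negative times arbitrarily. Along a subsequence the shifted processes converge in law to a stationary process, for which we keep the same notation.

**Lemma 3.2.** *The limit satisfies (B1)–(B3) and $\xi_t=T'(x_t)U_t-U_{t+1}$ almost surely. Moreover:*

1. *For every bounded Borel $u$, we have $\mathbb E\,u(x_0)=\mathbb E\sum_{i<|w_0|}u(T^iz_0)$.*
2. *The quantity $H_\times=\mathbb E[-\log\Pi_0(\xi_0)]$ is finite, and is at most $\liminf\frac1n\sum_{t<n}\mathbb E_{\mathbb Q}[-\log P_N(X_t,X_{t+1})]$.*
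3. *$\Pi_{t+1}$ is obtained by conditioning $\Pi_t$ on the first error being $\xi_t$ and shifting. Also*
$$\Pi_0(\xi_0)\le q_0(x_0,\xi_0),\qquad\text{where }q_0(x,\xi)=\mathbb P\big(|T'(x)\alpha+\beta-\xi|\le\tfrac12\big).$$
4. *Under $\Pi_0$, the function $\xi'\mapsto\sum_{s<m}\lambda_{s+1,m}\xi'_s$ has no atom of mass greater than $Ce^{-\kappa_0m}$.*

*Proof.* At finite $N$, (B1) holds exactly, while (B2) and the formula for $\xi_t$ hold up to $O(1/N)$. Condition (B3) passes to the limit unless a rescaled length equals $\tau$. Since $\tau$ is independent of the path, the probability that a cylinder containing $Y_t$ has rescaled length within $\delta$ of $\tau$ is at most $C\delta$. So ties have probability zero.

At finite $N$ we have $z_t=Y_{t+m_t}\bmod1$, and $t+m_t$ increases by $|w_t|$ in one step. Hence
$$\sum_{t<n}\sum_{i<|w_t|}u(T^iz_t)=\sum_{t<n}u(x_t)+O(\|u\|_\infty\log N).$$
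This gives (1) for continuous $u$, and therefore for bounded Borel $u$.

Distinct error sequences from one starting point first differ by a nonzero integer. The atoms of each finite-dimensional marginal of $\Pi_t$ are thus $1$-separated, so their masses pass to weak limits. Fatou's lemma gives the inequality in (2). Finiteness follows from (3.1), whose other terms are $O(n)$.

The conditioning relation in (3) holds at finite $N$, and passes to the limit since $\Pi_t(\xi_t)>0$. The bound by $q_0$ holds because an error is within $\frac12+o(1)$ of $T'(x_t)\alpha_t+\beta_t$. Finally, for fixed $m$ the sum in (4) equals $N(X'_m-F^mX_0)+o(1)$, where $X'$ is the path with errors $\xi'$. So (4) follows from Lemma 3.1. ∎

Let $\mathcal H_t$ be generated by $\tau$, $\mathcal P_t$, the variables $\varphi_{t,s}$ and $\Pi_s$ for $s\le t$, and $\varphi_{t,s}\bmod1$ for $s>t$. By (2.3) and Lemma 3.2(3), this filtration is admissible. Almost every ergodic component of the limit is a blow-up.

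The quantity $H_{\rm path}=H(w_0,\xi_0|\mathcal H_0)$ of the limit is the average of its values on the components. Indeed, every finite invariant partition $\mathcal I$ satisfies $m\,I(\mathcal I;w_0,\xi_0|\mathcal H_0)\le H(\mathcal I)$ for all $m$, so this mutual information vanishes.

**Lemma 3.3.** $\limsup\frac1nH_{\mathbb Q}(X_1,\dots,X_n)\le H_{\rm path}$.

*Proof.* Partition $\mathbb R$ into intervals of length $\frac12$ whose endpoints are not atoms of the limit law of $\xi_0$. Let $\hat\xi_t$ be the interval containing $\xi_t$. At finite $N$, $X_t$ and $\hat\xi_t$ determine $X_{t+1}$. With $\mathcal K_t=\sigma(\tau,\ X_s,K_s:0\le s\le t)$, we get
$$H_{\mathbb Q}(X_1,\dots,X_n)\le C+\sum_{t<n}H(w_t,\hat\xi_t|\mathcal K_t).$$

Given $\delta>0$, choose $M$ and a finite partition $\mathcal R$ with $H(w_0,\hat\xi_0|\mathcal R)\le H_{\rm path}+\delta$. By martingale convergence, we may take $\mathcal R$ to depend only on the generators of $\mathcal H_0$ with indices in $[-M,M]$, and to have null boundaries for the limit law.

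At finite $N$ and $t\ge M$, the corresponding generators are determined by $\mathcal K_t$ up to $o(1)$. This is clear except for $\varphi_{t,s}$, where we use
$$\varphi_{t,s}=N\big(X_s-F^{s-t}G_t(0)\big)+o(1),\qquad|s-t|\le M,$$
and the fact that $NX_s\bmod1$ is constant. So, for a uniformly chosen $t$, $\mathcal K_t$ predicts the cell of $\mathcal R$ with error probability $o(1)$. Concavity of entropy and weak convergence give the bound $H_{\rm path}+\delta$. ∎

Combining (3.1) with Lemmas 3.2 and 3.3 yields, along the subsequence,
$$\limsup\frac1n\log M_N\le\mathbb E\,\bar g-(H_\times-H_{\rm path}),\qquad\bar g=\sum_{i<|w_0|}g(T^iz_0).\tag{3.2}$$
We call $H_\times-H_{\rm path}$ the *cost*. In the next proposition, all quantities refer to one ergodic component.

**Proposition 3.4.** *Almost every component has the following properties.*

1. *Its cost is nonnegative.*
2. *If its cost is less than $\kappa_0$, then (ND) holds and the law of $z_0$ has no atoms.*
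3. *If moreover the law of $x_0$ has no atoms, then its cost is at least $\chi-H_{\rm sym}$.*

*Proof.* Here $\preceq$ refers to errors of mean $o(m)$. Given $\mathcal H_0$, the errors $\xi_{[0,m)}$ determine
$$\varphi_{0,m}=\lambda_m\varphi_{0,0}+\sum_{s<m}\lambda_{s+1,m}\xi_s.$$
Also $\varphi_{0,m}=\lambda_mh_0(z_0)+O(1)$. By (C1) and (C3), each of $\varphi_{0,m}$ and $w_{[0,m)}$ therefore leaves boundedly many values for the other. The ergodic theorem gives, in $L^1$,
$$\iota(\xi_{[0,m)}|\mathcal H_0)=mH_{\rm path}+o(m),\qquad-\log\Pi_0(\xi_{[0,m)})=mH_\times+o(m).$$
Now (2.1) proves (1).

By Lemma 3.2(4), $C^{-1}e^{\kappa_0m}\Pi_0$ is a sub-probability vector on the error sequences giving any prescribed value of $\varphi_{0,m}$. Thus $\iota(\xi_{[0,m)}|\varphi_{0,m},\mathcal H_0)\preceq m(H_\times-\kappa_0)$, and so
$$\iota(\varphi_{0,m}|\mathcal H_0)\succeq m(\kappa_0-H_\times+H_{\rm path}).\tag{3.3}$$
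The same bound holds for $w_{[0,m)}$. This proves (ND), and (C3) then excludes atoms of $z_0$.

For (3) we must first rule out ties in the rounding. We have
$$\sum_{l\in\mathbb Z}q_0(x,\xi+l)=1+\mathbb P\big(T'(x)\alpha+\beta\in\xi+\tfrac12+\mathbb Z\big).$$
For $a\in\mathbb N$, let $\mathcal T_a(x)$ be the set of residues $\xi\bmod1$ at which the last probability is at least $1/a$. It has at most $a$ elements.

As $T'$ is analytic and nonconstant, $T'(x_m)$ is almost surely irrational. Given $\mathcal H_0$, both $\varphi_{0,m}$ and $\varphi_{0,m+1}$ are known modulo $1$, and $\xi_m=\varphi_{0,m+1}-T'(x_m)\varphi_{0,m}$. Distinct values of $\varphi_{0,m}$ therefore give distinct residues of $\xi_m$. By (3.3), $\mathbb P(\xi_m\in\mathcal T_a(x_m))\to0$, and by stationarity this probability is zero. Hence $\sum_lq_0(x_0,\xi_0+l)=1$ almost surely.

Choose continuous compactly supported functions $u_\delta$ decreasing to $\mathbf 1_{[-1/2,1/2]}$ as $\delta\to0$. Put
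$$q_\delta(x,\xi)=\mathbb E\,u_\delta(T'(x)\alpha+\beta-\xi)+\delta e^{-|\xi|}.$$
Apply Theorem 2.6 with $q=q_\delta/\sum_lq_\delta(x,\xi+l)$. Since $q_\delta(x_0,\xi_0)\ge\Pi_0(\xi_0)$, we obtain
$$H_{\rm path}\le H_{\rm sym}+H_\times-\chi+\mathbb E\log\sum_lq_\delta(x_0,\xi_0+l).$$
The last term tends to zero by dominated convergence. ∎

### 3.3. The twisted matrices

*Proof of Theorem A.* Both sides of the inequality are $1$-Lipschitz in $g$ for the uniform norm, and both commute with adding constants. So we may assume that $g$ is Hölder and $\Lambda(g)=0$. Then $\|g\|_\infty\le\theta$. It suffices to show that the right side of (3.2) is nonpositive for every limit process.

The Gibbs measure $\nu$ of $g-\log T'$ on the full shift [5] gives the cylinder of a word $v$ mass
$$\nu[v]\ge c\,|J_v|\exp\sum_{i<|v|}g(T^iy)\qquad\text{for all }y\in J_v.$$
On each component, (C3) and (C1) therefore imply
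$$mH_{\rm sym}=H(w_{[0,m)}|\mathcal P_0)\le-\mathbb E\log\nu[w_0\dots w_{m-1}]\le m(\chi-\mathbb E\bar g)+C.$$
Thus
$$\mathbb E\bar g\le\chi-H_{\rm sym}.\tag{3.4}$$

Let $C_w$ bound $|w_0|$; it depends only on $T$. Then $|\bar g|\le C_w\theta$. On each component the law of $x_0$ is $T$-ergodic, so it is either nonatomic or carried by a periodic orbit. There are three kinds of component.

- (i) The cost is at least $\kappa_0$. Then $\mathbb E\bar g$ minus the cost is at most $C_w\theta-\kappa_0$.
- (ii) The cost is less than $\kappa_0$ and $x_0$ is periodic. By Proposition 3.4(1), the difference is at most $C_w\theta$.
- (iii) The cost is less than $\kappa_0$ and $x_0$ is nonatomic. By Proposition 3.4(3) and (3.4), the difference is at most $0$.

Let $a_1,a_2$ be the total weights of the first two kinds. Apply Lemma 3.2(1) to the indicator of the countable set of periodic points. By Proposition 3.4(2), only components of the first kind contribute to its right side. So $a_2\le C_wa_1$, and the right side of (3.2) is at most
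$$a_1\big((C_w+C_w^2)\theta-\kappa_0\big).$$
Take $\theta=\kappa_0/(C_w+C_w^2)$. The statement about $\rho_N(g)$ follows from the spectral radius formula, by taking $n$ sufficiently large for each $N$. ∎

### 3.4. The invariant measure and the rate function

*Proof of Theorem B.* Let $g$ be Hölder with $\int g\,d\mu=0$. For small $z>0$, Markov's inequality and Theorem A give
$$\limsup\frac1n\log\max_x\mathbb P_x\Big(\frac1n\sum_{t<n}g(X_t)>s\Big)\le\Lambda(zg)-zs.$$
The function $z\mapsto\Lambda(zg)$ is convex and analytic, and equals $\sigma_g^2z^2/2+O(z^3)$. For each $s>0$ the right side is thus negative when $z$ is small. Applying this to $\pm g$, and approximating continuous functions uniformly by Hölder ones, gives (1).

If the chain starts from $\pi_N$, every time average of $g$ has mean $\int g\,d\pi_N$. So (1) implies (2).

If $\sigma_g^2>0$ and $s>0$ is small, the supremum defining $r_g(s)$ is attained at a small positive $z$. This gives (3). ∎

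## 4. The role of the hypotheses

In these examples $T$ fixes the grid point $0$.

**Example 4.1** (Randomness). Under deterministic rounding, $\delta_0$ is stationary for every $N$. The same is true of proportional stochastic rounding, where $\alpha=0$ and $\beta$ is uniform on $[-\frac12,\frac12]$. Neither scheme satisfies (R).

**Example 4.2** (Nonlinearity). Take $T(x)=3x$, $N=3^m$ and the scheme (RB). After $m$ steps, the ternary digits of $X_t$ are independent and lie in $\{0,1\}$. The stationary measures therefore converge to a singular measure on a Cantor set.

**Example 4.3** (Time scale). If $X_0=0$, then $|X_t|\le C\Gamma^t/N$. When $n=O(\log N)$, every limit of the empirical measures thus has an atom at $0$.

**Example 4.4** (Size of the twist). For (RB) we have $\rho_N(g)\ge(1-p)e^{g(0)}$. If $g$ is Hölder, nonconstant and maximal at $0$, then $g(0)>\Lambda(g)$. The bound in Theorem A then fails for this $g$ when $p$ is small enough. So $\theta$ must depend on the scheme.

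**Remark 4.5.** Analyticity was used only for Lemma 2.4 and for the countability of $\{x:T'(x)\in\mathbb Q\}$. Theorems A and B hold for every $C^2$ map with $T'>1$ that has these two properties.

## Appendix A. The proof of Lemma 2.2

We use the following form of the Kolmogorov–Rogozin inequality [22]. Consider a sum of independent real variables, at least $l$ of which give mass at most $\frac12$ to every closed interval of length $s$. Then the sum gives mass at most $C/\sqrt l$ to every such interval. In this appendix $C$ is an absolute constant.

Let $k=4^m$ and $M=r+2m$. Write $\mathbf Z_a=([Z^1]_a,\dots,[Z^k]_a)$ and
$$D_a=\sum_iH([Z^i]_a|\mathcal D)-H(\mathbf Z_a|\mathcal D).$$
Let $\nu_{i,a}$ be the conditional law of $[Z^i]_{a+M}$ given $[Z^i]_a$ and $\mathcal D$. By the chain rule, $D_a$ is nonnegative and increasing in $a$. Moreover, $D_{a+M}-D_a$ is the mean relative entropy, with respect to $\bigotimes_i\nu_{i,a}$, of the law of $\mathbf Z_{a+M}$ given $(\mathbf Z_a,\mathcal D)$.

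By (a) and Pinsker's inequality, these two laws are at total variation distance $o(1)$, in mean and on average over $m\le a\le j-M$. Both are carried by a set of $2^{Mk}$ points. So the entropies of any function under the two laws also differ by $o(1)$ on average.

Call $\nu_{i,a}$ *spread* if it gives mass at most $\frac14$ to each dyadic cell of level $a+r$. If it is not spread, the event in (b) has conditional probability greater than $\frac14$. Let $p_a$ be the probability that at least $k/2$ of the $\nu_{i,a}$ are spread. By (b) and Markov's inequality, the average of $p_a$ is at least $1-8\delta-o(1)$.

Let $S'$ be the alternating sum of the $[Z^i]_{a+M}$. Then $|S-S'|\le2^{-a-r}$, so replacing $S$ by $S'$ changes entropies at levels up to $a+r$ by at most $C$.

Under $\bigotimes_i\nu_{i,a}$, the variance of $S'$ is at most $4^{m-a}$, so $[S']_{a-m}$ has entropy at most $C$. If at least $k/2$ factors are spread, the Kolmogorov–Rogozin inequality shows that $[S']_{a+r}$ has entropy at least $m\log2-C$. Consequently,
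$$\begin{aligned}H([S]_{a+r}\,|\,[S]_{a-m},\mathcal D)&\ge H([S]_{a+r}|\mathbf Z_a,\mathcal D)-H([S]_{a-m}|\mathbf Z_a,\mathcal D)\\&\ge p_a\,m\log2-C-e_a,\end{aligned}$$
where the errors $e_a$ have average $o(1)$.

Sum over $m\le a\le j-M$. The left sides add up to at most $(m+r)H([S]_j|\mathcal D)$, so
$$\frac{H([S]_j|\mathcal D)}j\ge\frac{(1-8\delta)m\log2-C}{m+r}-o(1).$$
For large $m$, the right side is at least $(1-9\delta)\log2-o(1)$. ∎
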